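\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\proof{\noindent{\bf Proof: }}
\def\qed{\hfill$\Box$\medskip}
\def\forb{\mathrm{forb}}
\def\Av{\mathrm{Avoid}}
\def\dis{\mathrm{dis}}
\def\vc{\mathrm{vc}}
\def\ch{\mathrm{ch}}
\def\st{\mathrm{st}}
\def\KL{\mathrm{KL}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\newcommand{\ncols}[1]{\|#1\|}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\title{A Nearly Exponential Bound for Unavoidable Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Balogh and Bollob\'as says that a (0,1)-matrix with sufficiently many distinct columns contains, up to row and column order, the $\ell\times\ell$ identity matrix, its complement, or the $\ell\times\ell$ triangular matrix. Anstee and Lu showed that $2^{O(\ell^2)}$ columns suffice, and Hanneke and Shaeiri recently obtained the conjectured bound $2^{O(\ell\log\ell)}$. We show that $2^{O(\ell(\log\log\ell)^3)}$ columns suffice. The exponent is optimal up to the factor $(\log\log\ell)^3$. The proof uses entropy.
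\end{abstract}

\section{Introduction}

Call a matrix \emph{simple} if its columns are distinct, and let $\ncols{A}$ be the number of columns of $A$. We write $F\prec A$, and call $F$ a \emph{configuration} in $A$, if some submatrix of $A$ is a row and column permutation of $F$. Let $\Av(m,\cF)$ be the set of $m$-rowed simple (0,1)-matrices with no configuration from the family $\cF$, and put
$$\forb(m,\cF)=\max\{\ncols{A}: A\in\Av(m,\cF)\}.$$
We study $\cF_\ell=\{I_\ell,I_\ell^c,T_\ell\}$. Here $I_\ell$ is the identity matrix, $I_\ell^c$ is its (0,1)-complement, and the $(i,j)$ entry of $T_\ell$ is 1 exactly when $i\le j$. All three have order $\ell$.

Balogh and Bollob\'as \cite{BB} bounded $\forb(m,\cF_\ell)$ by a doubly exponential function of $\ell$ alone, and conjectured the bound $\ell^{O(\ell)}$. The next result is the two-colour case of the main theorem of Anstee and Lu.

\begin{thm}\cite{AL} $\forb(m,\cF_\ell)\le 2^{O(\ell^2)}$.\end{thm}

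Hanneke and Shaeiri proved the conjecture, and extended it to larger alphabets. They deduced it from the following theorem, which sharpens a result of Hons \cite{Hons}. The parameters are recalled in Section~\ref{prelim}.

\begin{thm}\cite[Theorem 1]{HS}\label{HS} There is an absolute constant $C$ such that a simple (0,1)-matrix with VC-dimension $d$, star number $s$ and threshold dimension $t$ has at most $(1+s+t)^{Cd}$ columns. In particular $\forb(m,\cF_\ell)\le 2^{O(\ell\log\ell)}$.\end{thm}

We show that the conjectured bound is far from sharp.

\begin{thm}\label{main} There is an absolute constant $c$ such that, for all $m$ and all $\ell\ge4$,
$$\forb(m,\{I_\ell,I_\ell^c,T_\ell\})\le 2^{c\,\ell(\log\log\ell)^3}.$$\end{thm}

The matrix of all columns on $\ell-1$ rows gives the lower bound $2^{\ell-1}$ for $m\ge\ell-1$. A lower bound $\ell^{c\ell}$ is mentioned without a construction in \cite{AL}; Theorem~\ref{main} shows that it cannot hold. We have not been able to decide whether the truth is $2^{O(\ell)}$, and we claim no improvement for more than two colours.

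As in \cite{HS}, we build large configurations by joining sets of columns, each of which is constant on the rows used by the others. There each set supplies one row, and about $\log\ell$ levels of joining are needed. We will need only $O(\log\log\ell)$ levels at a time. Sections~\ref{probes} and \ref{levels} construct the levels. Section~\ref{few} treats matrices with quasipolynomially many rows. Section~\ref{reduce} reduces the number of rows from $2^\lambda$ to $2^{\sqrt\lambda}$, and iterating this proves the theorem. Section~\ref{apps} gives applications.

\section{Stars, chains and information}\label{prelim}

Logarithms have base 2, and $g=\log\ell$. We may assume that $\ell$ is large; asymptotic notation refers to $\ell\to\infty$. Put $f(m)=\log\forb(\lfloor m\rfloor,\cF_\ell)$. Repeating a row creates no member of $\cF_\ell$, so $f$ is nondecreasing.

Fix a simple matrix $A$ avoiding $\cF_\ell$, with row set $X$, and let $N=\log\ncols{A}$. We regard columns as functions $X\to\{0,1\}$. For a set $V$ of columns and $Y\subseteq X$, let $V|_Y$ be the set of restrictions to $Y$, and let $\dis(V)$ be the set of rows on which the columns of $V$ do not all agree. We say $V$ \emph{shatters} $Y$ if $V|_Y=\{0,1\}^Y$. The VC-dimension $\vc(V)$ is the largest size of a shattered set.

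A \emph{star} of size $t$ centred at a column $h$ consists of rows $x_1,\ldots,x_t$ and columns $h_1,\ldots,h_t$ (its \emph{rays}) with $h_j(x_i)\ne h(x_i)$ exactly when $i=j$. A \emph{chain} of length $t$ ending in $h_t$ consists of rows $x_1,\ldots,x_t$ and columns $h_0,\ldots,h_t$ with $h_j(x_i)=1$ exactly when $i\le j$. The star number is the largest size of a star, and the threshold dimension is the largest $t$ with $T_t\prec A$. In $A$, stars have size less than $2\ell$ and chains have length less than $\ell$.

Let $\ch(V,Y)$ be the greatest length of a chain with columns in $V$ and rows in $Y$. By Theorem~\ref{HS} there is a constant $C_0\ge1$ with
\begin{equation}\label{hs}
\log\bigl|V|_Y\bigr|\le C_0g\,\vc(V|_Y)\le C_0g\,\ch(V,Y).
\end{equation}
In particular $N\le C_0g\ell$. We also use the Sauer--Shelah lemma \cite{Sa,Sh}: if $\vc(V|_Y)=d$ then $|V|_Y|\le\sum_{i\le d}\binom{|Y|}{i}$. It gives
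\begin{equation}\label{ss}
f(\ell g^{O(1)})=O(\ell\log g).
\end{equation}

Configurations are joined as follows. Take pairs $(V_j,Y_j)$. If the columns of each $V_j$ are 1 on $Y_i$ for $i<j$ and 0 on $Y_i$ for $i>j$, then chains in the pairs concatenate and their lengths add. If instead each $V_j$ shatters $Y_j$ and has a fixed value $\alpha$ on all the other $Y_i$, we obtain an identity matrix or its complement on $\bigcup Y_j$.

The next lemma is the usual leave-one-out bound for the star number; compare \cite{HY}.

\begin{lemma}\label{cut}
Let $h$ be a column and $\nu$ a distribution on $X$. Draw $z$ independent rows from $\nu$, and let $V$ be the set of columns agreeing with $h$ on them. Then $\E\,\nu(\dis(V))\le 2\ell/z$.
\end{lemma}
\proof Draw $z+1$ rows. Those on which the value of $h$ is not determined by its values on the other $z$ are the rows of a star centred at $h$. Now use symmetry. \qed

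We write $H$ for entropy, $I$ for mutual information, and $\KL(x\mid U\,\|\,\nu)$ for the expected Kullback--Leibler divergence from $\nu$ of the conditional law of $x$ given $U$. Besides the chain rule, we use the following standard facts. Total variation distance is at most $\sqrt{\KL}$ (Pinsker's inequality). Divergence from a product measure is at least the sum of the divergences of the coordinates. Finally, if $\KL(P\|P_0)\le K$, then for every event $B$ and every $t>0$,
\begin{equation}\label{kl}
P(B)\le\frac{K+1}{\log(1/P_0(B))},\qquad P\Bigl(\log\frac{P}{P_0}>t\Bigr)\le\frac{K+1}{t}.
\end{equation}

\section{Probes}\label{probes}

Let $\omega$ be a finite random variable which determines a column $h$. A \emph{probe} of $\omega$ with \emph{round sizes} $z_1,\ldots,z_r$ is a sequence
$$\Pi=(\Theta_1,\ h|_{Z_1},\ \ldots,\ \Theta_r,\ h|_{Z_r},\ \Theta_{r+1}).$$
The \emph{hints} $\Theta_i$ are arbitrary finite random variables. Each $Z_i$ is a set of at most $z_i$ rows, determined by what precedes the \emph{answer} $h|_{Z_i}$. The \emph{cost} of $\Pi$ is
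$$\sum_i I(\omega;\Theta_i\mid\hbox{the part of $\Pi$ before }\Theta_i).$$
Thus answers are free. Probes which are conditionally independent given $\omega$ can be run in parallel, and then round sizes and costs at most add. If $C$ is conditionally independent of $\Pi$ given $\omega$, then
\begin{equation}\label{costineq}
I(\omega;\Pi\mid C)\le\hbox{cost}(\Pi)+I(h;\Pi\mid C).
\end{equation}
To see this, expand by the chain rule. Conditioning on $C$ does not increase the terms for hints, and the terms for answers are the same for $\omega$ as for $h$. These remarks also hold conditionally on a common initial part of the probes.

Put
$$\delta=g^{-4},\qquad W=\Bigl\lfloor\frac{\ell}{2C_0g}\Bigr\rfloor,\qquad\tau=\ell g^{-11},\qquad R=g^7.$$
We find $W$ random rows on which no cheap probe learns much, even if the probe is designed with these rows in mind.

\begin{lemma}\label{pool}
Suppose that $N\ge\sum_{i=1}^r f(Rz_i)+f(Rz)+3\ell$. Then there is $\omega=(h,J,J',Q)$, with $h$ a column and $Q$ a set of $W$ rows, with the following property. Let $\Pi$ be any probe of $\omega$ with round sizes $z_1,\ldots,z_r$ and cost at most $\tau$. Let $Z$ be a set of at most $z$ rows chosen using $J$, $\Pi$ and independent randomness. Then
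\begin{enumerate}
\item[(a)] $I(h;\Pi\mid J)\le\delta W$;
\item[(b)] $H(h|_Q\mid J,J',Q,\Pi,Z,h|_Z)\ge(1-5\delta)W$.
\end{enumerate}
\end{lemma}

\proof Let $h$ be uniform, and begin with $J$ and $J'$ empty.

Given $J,J'$, define $Q$ as follows. Consider the part of the conditional law of $h$ carried by atoms of mass at most $2^{-\ell}$. While this part has mass at least $\delta$, its support has at least $2^{\ell/2}$ columns, so by (\ref{hs}) it shatters some $W$ rows. Choose $2^W$ columns witnessing this. Remove equal mass from each until one is exhausted, and let $Q$ be these $W$ rows on the mass removed. Repeat. On all mass never removed, choose $Q$ arbitrarily.

Suppose that there are $\Pi$ and $Z$ as in the statement with
$$I(h;\Pi\mid J)>\delta W\quad\hbox{or}\quad I(h;\Pi,Z,h|_Z\mid J,J')>\delta W.$$
Then append $\Pi$ to $J$, append $(Z,h|_Z)$ to $J'$, and define $Q$ afresh. This raises $I(h;J)+I(h;J,J')\le 2N$ by more than $\delta W$. So the procedure stops after $O(g^6)<R$ steps, and then (a) holds.

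Let $P$ be the final law of $(h,J,J')$. Let $P_0$ be the law obtained when each hint is instead drawn from its conditional law given only the earlier part of its own probe. By the chain rule, $\KL(P\|P_0)$ is at most the total cost, which is $O(\ell g^{-5})$.

Under $P_0$ we may run all the probes in parallel and query all the sets $Z$ in one last round. This is a mixture of deterministic query strategies, each with at most $2^{N-3\ell}$ possible outcomes. Hence $P_0(h,J,J')\le2^{-N}\psi(J,J')$ for some nonnegative $\psi$ with total sum at most $2^{N-3\ell}$. By (\ref{kl}), with probability at least $1-2\delta$ we have both
$$P(h,J,J')\le2^\ell P_0(h,J,J')\quad\hbox{and}\quad P(J,J')\ge2^{2\ell-N}\psi(J,J').$$
These imply $P(h\mid J,J')\le2^{-\ell}$. So mass at most $3\delta$ was never removed, and $H(h|_Q\mid J,J',Q)\ge(1-3\delta)W$. As in (\ref{costineq}), revealing $\Pi,Z,h|_Z$ lowers this by at most $\tau+\delta W\le2\delta W$. \qed

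By \emph{own rows} we mean fresh independent uniform samples from $Q$.

Let $\Pi$ be a probe as in the lemma, fix values of $J,J',Q,\Pi$, and order $Q$. Call $x\in Q$ \emph{strong} for $\Pi$ if the entropy of $h(x)$, given the values of $h$ on the earlier rows of $Q$, is at least $1/2$. By (b), an own row is strong with probability at least $1-10\delta$. On any $t$ strong rows, the columns compatible with $\Pi$ have at least $2^{t/2}$ restrictions. By the Sauer--Shelah lemma,
\begin{equation}\label{strong}
\hbox{these columns shatter at least $t/(2g)$ of any $t$ strong rows.}
\end{equation}

\section{Decomposition into levels}\label{levels}

In this section $|X|\le2^\lambda$, where $1\le\lambda\le\ell^{1/4}$, and $L$ is an integer with $10\log g\le L\le g$. Put
$$\theta=g^{-50},\qquad w=\lfloor\ell\lambda^{-2}g^{-220}\rfloor.$$
We assume that $\omega$ is given by Lemma~\ref{pool}, with $z_1=\cdots=z_L=\lceil2\ell/\theta\rceil$. The next lemma uses the pinning argument of \cite{Mo,RT}: conditioning on a few terms of an exchangeable sequence makes the following terms nearly independent.

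\begin{lemma}\label{filt}
There is a probe $D_{L+1}$ with $L$ rounds and cost at most $\tau/10$, with nested initial parts $D_1,\ldots,D_L$, such that the following holds. Let $V_i$ be the set of columns consistent with the answers in $D_i$. For each $i\le L$ there is a distribution $\nu_i$ on $X$, determined by $D_i$, such that:
\begin{enumerate}
\item[(i)] own rows satisfy $\KL(x_j\mid D_i,x_1,\ldots,x_{j-1}\,\|\,\nu_i)\le\theta$ for $j\le w$;
\item[(ii)] if $I(h;U\mid D_i)\le3w$ and $y$ is a fresh sample from $\nu_i$, then $I(h(y);U\mid D_i,y)\le\theta$;
\item[(iii)] $\E\,\nu_i(\dis(V_{i+1}))\le\theta$.
\end{enumerate}
\end{lemma}

\proof Put $w_1=\lceil6w/\theta\rceil$, $w_2=\lceil2w_1/\theta\rceil$ and $w_3=w+\lceil2w_2/\theta\rceil$. We describe round $i$, conditioning throughout on everything already revealed.

For own rows, the entropies $H(x_{t+1}\mid x_1,\ldots,x_t)$ decrease and lie in $[0,\lambda]$. So for some $t\le2\lambda w_3/\theta$ they drop by at most $\theta/2$ over the next $w_3$ steps. Reveal $t$ own rows, and let $\nu_i$ be the resulting conditional law of an own row.

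Next take independent rows $y_1,y_2,\ldots$ from $\nu_i$. For some $t'\le w_2$, the successive conditional entropies of the bits $h(y_j)$, given the rows, drop by at most $\theta/2$ over the $w_1$ steps after $t'$. Reveal $B=(y_j,h(y_j))_{j\le t'}$. This completes the hint and defines $D_i$. Finally, query $z_i$ fresh rows from $\nu_i$.

Lemma~\ref{cut} gives (iii). The total cost is $O(L\lambda^2w\theta^{-4})\le\tau/10$.

The divergence in (i) equals $I(x_j;B,x_1,\ldots,x_{j-1})$, conditioned on what precedes $B$. It is nondecreasing in $j$, and its sum over $w<j\le w_3$ is at most $(w_3-w)\theta/2+w_2$. This gives (i).

For (ii), the values of $h$ on $w_1$ fresh rows from $\nu_i$ have entropy at least $w_1(H(h(y)\mid D_i,y)-\theta/2)$. Conditioning on $U$ lowers this by at most $3w$, and leaves at most $w_1H(h(y)\mid D_i,y,U)$. \qed

Put $p_i(x)=\Pr(h(x)=1\mid D_i)$. A \emph{sibling} at level $i$ is a pair $(c,a)$ obtained as follows. Draw a fresh copy $D'$ of $D_{i+1}$ given $D_i$, with column set $V'$. Draw the column $a$ from the law of $h$ given $D_{i+1}=D'$. Put $c(x)=*$ for $x\in\dis(V')$, and $c(x)=a(x)$ otherwise.

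Let $x_1,\ldots,x_j$ be own rows, where $j\le w$. Let $U$ record the values of $a$, or of $c$, on $x_1,\ldots,x_{j-1}$. By (i) and Pinsker's inequality, we may replace $x_j$ by a sample from $\nu_i$ with error $\sqrt\theta$. So (iii) and (ii) give
\begin{equation}\label{sib}
\begin{gathered}
\Pr(c(x_j)=*)\le2\sqrt\theta,\\
\E\bigl|\Pr(a(x_j)=1\mid D_i,x_1,\ldots,x_j,U)-p_i(x_j)\bigr|\le2\sqrt\theta.
\end{gathered}
\end{equation}

Independent siblings $(c_t,a_t)$ at levels $i_1<\cdots<i_d$ define the \emph{regions}
$$Y_\sigma=\{x: c_t(x)=\sigma_t\hbox{ for all }t\},\qquad\sigma\in\{0,1\}^d.$$
Their total complexity is small. This depends on having only two colours.

\begin{lemma}\label{regions}
If $i>i_d$ then $\E\sum_\sigma\ch(V_i,Y_\sigma)\le\ell$ and $\E\sum_\sigma\log|V_i|_{Y_\sigma}|\le C_0g\ell$.
\end{lemma}
\proof Grow a random tree of values of $D_1,\ldots,D_i$. A node at one of the levels $i_t$ has two conditionally independent children, left and right. Every other inner node has one child. Give a leaf the address $\sigma$, where $\sigma_t=1$ if its path turns left at level $i_t$.

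The nodes branching off the path are distributed as independent siblings. At the leaf $\sigma$, take a longest chain in its own $(V_i,Y_\sigma)$. These $2^d$ chains concatenate from left to right, which proves the first bound. The second follows from (\ref{hs}). \qed

\begin{lemma}\label{balanced}
For each fixed $\eta>0$ there is $v\in(0,1/2)$, depending only on $\eta$, such that with probability at least $1-12\delta$ an own row $x$ has $v\le p_i(x)\le1-v$ for all but at most $\eta L$ levels $i$.
\end{lemma}
\proof Choose an integer $b$ with $(b/e)^{\eta/2}\ge16$, and put $v=1/(2b)$. Call level $i$ \emph{$\alpha$-biased} for $x$ if, given $D_i$, a sibling has $c(x)=\alpha$ with probability at least $1-1/b$.

Fix $\alpha\in\{0,1\}$ and a set $U$ of $\lceil\eta L/2\rceil$ levels. Grow a tree down to $D_{L+1}$, with $b$ children at the levels in $U$ and one child elsewhere. At each leaf, draw $\omega$ from its conditional law. Keep those strong rows on which every node branching off the path is constantly $\alpha$. By (\ref{strong}) and joining, at most $2g\ell$ rows are kept in all. Taking expectations gives
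$$(b/e)^{|U|}\,W\,\Pr(x\hbox{ is strong and every }i\in U\hbox{ is $\alpha$-biased for }x)\le2g\ell.$$
Sum over $\alpha$ and $U$. The probability that $x$ is strong and has at least $\eta L$ biased levels is at most $2^{L+1}16^{-L}\cdot2g\ell/W\le\delta$.

By (\ref{sib}), with probability at least $1-\delta$ we have $\Pr(c(x)=*\mid D_i,x)\le v$ at every level. In that case each level with $p_i(x)\notin[v,1-v]$ is biased. \qed

\section{Matrices with few rows}\label{few}

\begin{prop}\label{small} $f(2^{g^{300}})=O(\ell(\log g)^2)$.\end{prop}

The idea is to correlate the siblings at later levels with those that define the regions. Inside a single region, a two-way branching then keeps slightly more than half of the rows on each side, on average. This gives exponential growth inside regions, which contradicts Lemma~\ref{regions} and its analogue for stars.

\medskip
\proof Let $v(\eta)$ be the constant of Lemma~\ref{balanced} for $\eta/10$. Define absolute constants
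$$\eta_1=\tfrac12,\quad v_1=v(\eta_1),\quad\eta_2=\frac{v_1}{12},\quad\kappa=\eta_2\min(v(\eta_2),v'),\quad\eta_3=\frac\kappa{10},$$
where $v'<1/2$ has binary entropy $v_1/6$. Put $\beta=v_1/20$ and $\rho=\kappa/40$. Let $d=\lceil C_1\log g\rceil$ for a large constant $C_1$, and let $L=\lceil10d/\beta\rceil$.

Take $\lambda=g^{300}$, so that $w=\ell g^{-O(1)}$. Suppose that $|X|\le2^\lambda$ and that $N$ exceeds a sufficiently large multiple of $\ell(\log g)^2$. By (\ref{ss}), Lemma~\ref{pool} applies with $r=L$ and $z=0$, and so do the results of Section~\ref{levels}.

Call level $i$ \emph{good} if, for each $\eta\in\{\eta_1,\eta_2,\eta_3\}$, an own row has $v(\eta)\le p_i(x)\le1-v(\eta)$ with probability at least $1-\eta$. By Lemma~\ref{balanced} and Markov's inequality, at least half of the levels are good. Let $i_1<\cdots<i_d<i_*$ be the first $d+1$ good levels. Regions will be defined by siblings at $i_1,\ldots,i_d$.

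\step{Step 1: Stars in regions are small.}
Put $M=\lceil2^d\theta w/(C_0g\ell)\rceil$. Given $D_{i_*}$, take $M-1$ independent regions, each with fresh siblings and a uniform $\sigma$. Let $E_0$ consist of these regions and the values of $h$ on them. By Lemma~\ref{regions}, the values have entropy at most $\theta w$ given $D_{i_*}$ and the regions. So $(D_{L+1},E_0)$ is a probe of cost at most $\tau$. From now on, ``strong'' refers to this probe.

Let $\st(h,Y)$ be the largest size of a star centred at $h$, with rows in $Y$, whose rays agree with $h$ on the $M-1$ regions. Treat a further independent region as the $M$th. The corresponding stars for all $M$ regions unite into one star. By symmetry,
\begin{equation}\label{stars}
\E\sum_\sigma\st(h,Y_\sigma)\le 2^d\cdot\frac{2\ell}{M}\le\ell g^{O(1)},
\end{equation}
where the exponent does not depend on $C_1$.

For an own row $x$, (i) gives $\KL(x\mid D_{i_*},E_0\,\|\,\nu_{i_*})\le2\theta$. Apply (ii) with $U=E_0$. Then, except with probability $\eta_3+o(1)$,
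\begin{equation}\label{anchor}
\Pr(h(x)=\alpha\mid D_{i_*},E_0)\ge v(\eta_3)/2\qquad\hbox{for }\alpha=0,1.
\end{equation}
Here the conditional probability is regarded as a function on $X$ and evaluated at $x$.

\step{Step 2: A branching process.}
An \emph{element} is a triple $\xi=(\omega,D_{L+1},S)$, where $S=(x_1,\ldots,x_w)$ is a sequence of own rows. A \emph{state} at level $i$ is a pair $(D_i,E)$, where $E$ is a history. We first describe a random path of states, each with an element. It starts from $(D_{i_*},E_0)$. Every move preserves the joint law of the element and the previous history, so $(\xi,E_0)$ always has its original law.

If level $i$ is not good, or if $I(D_{i+1};E\mid D_i)>\beta w$, we simply pass to $(D_{i+1},E)$. Otherwise we \emph{branch}. After $d$ branchings we stop.

The $t$th branching uses three objects:
\begin{itemize}
\item a uniform sign $\epsilon_t$;
\item a sibling $(c_t,a_t)$ at level $i_t$;
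\item a pair $(D',u)$, where $D'$ has the law of $D_{i+1}$ given the state, and the column $u$ has the original law of $h$ given $D_{i+1}=D'$.
\end{itemize}
Given the state and $\xi$, we couple them as follows. For $j=1,\ldots,w$ in turn, let $q_j$ be the probability that $u(x_j)=1$ given the earlier values of $u$ on $S$. Define $r_j$ in the same way for $a_t$. Take a fresh uniform $y_j\in[0,1]$. Set $u(x_j)=1$ when $y_j\le q_j$. Set $a_t(x_j)=1$ when $y_j\le r_j$ if $\epsilon_t=1$, and when $1-y_j\le r_j$ if $\epsilon_t=-1$. Then complete $(D',u)$ and $(c_t,a_t)$ independently, given their values on $S$.

The marginals are preserved. Thus $(D',u)$ is independent of $\xi$ given the state, and $(\epsilon_t,c_t,a_t)$ is independent of the state and $\xi$ given $D_{i_t}$.

A fair coin now selects one of two children; the coin and $(\epsilon_t,c_t,a_t)$ are added to the history.
\begin{itemize}
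\item The \emph{first child} keeps $\xi$ and moves to its $D_{i+1}$. It adds $(D',u)$ to the history.
\item The \emph{second child} moves to $D'$, and adds the $D_{i+1}$ of $\xi$ to the history. Its element is drawn afresh, given the old state and $D_{i+1}=D'$.
\end{itemize}

Initially $I(\xi;E\mid D_i)\le\theta w$. A branching raises this quantity by at most $w$, because the coupling has divergence at most $w$ from the product of its marginals. Passing a level lowers it by $I(D_{i+1};E\mid D_i)$. So at most $(d+1)/\beta$ good levels are passed without branching, and there are enough levels.

These transitions also define a tree with $2^d$ leaves. At the $t$th branching, draw $(\epsilon_t,c_t,a_t)$ once for the whole tree. Each node then draws $(\xi,D',u)$ from the conditional law given its state and this triple, and receives both children. Finally each leaf draws an element given its state. A uniform leaf, with its history and element, has the law of the end of the random path.

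\step{Step 3: The correlation.}
Consider the $t$th branching, at level $i$, and put $\Lambda=H(u|_S\mid D_i,E,S)$. We claim that $\Lambda\ge v_1w/3$.

Let $u'$ be a conditionally independent copy of $u$ given $(D_i,E,S,u|_S)$. Then
$$I(u,u';E,S\mid D_i)+I(u;u'\mid D_i)=2I(u;E\mid D_i)+\Lambda\le2\beta w+\Lambda\le3w.$$
Let $\Delta=\nu_i(\{x:u(x)\ne u'(x)\})$. By (ii), (i) and the goodness of level $i$, we have $\E\Delta\ge v_1/2-2\sqrt\theta$. On the other hand, $u$ and $u'$ agree on $S$, an event of $\nu_i^w$-probability $(1-\Delta)^w$. Hence
$$w\,\E\Delta\le\KL(S\mid D_i,u,u'\,\|\,\nu_i^w)\le\theta w+2\beta w+\Lambda.$$
This proves the claim.

Let $j$ be uniform in $\{1,\ldots,w\}$ and put $p=p_{i_t}(x_j)$. By the claim, $v'\le q_j\le1-v'$ with probability at least $v_1/6=2\eta_2$. As level $i_t$ is good, $\E\min(p,1-p,q_j,1-q_j)\ge\kappa$.

By (\ref{sib}), replacing $r_j$ by $p$ changes $a_t(x_j)$ with probability $o(1)$. Also $(p,q_j)$ is independent of $\epsilon_t$. Therefore
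\begin{equation}\label{corr}
\begin{split}
\E\bigl[\epsilon_ta_t(x_j)(2u(x_j)-1)\bigr]&\ge\E\bigl[\min(p,q_j)-\max(0,p+q_j-1)\bigr]-o(1)\\
&\ge\kappa-o(1).
\end{split}
\end{equation}

Now take a uniform leaf and a uniform term $x$ of its sequence $S$. Consider the column set of the child \emph{not} taken at the $t$th branching. Put $b_t=1$ if this set is constantly 1 on $x$, put $b_t=-1$ if it is constantly 0, and put $b_t=0$ otherwise.

Given the parent state, $S$ is independent of the value of $D_{i+1}$ at that other child. So their mutual information given $D_i$ is at most $\bew$. By (i), (iii) and (\ref{kl}), $\Pr(b_t=0)\le2/\log(1/\theta)=o(1)$.

Let $B_1$ be the set of $t$ at which the first child was taken. From (\ref{corr}) and (\ref{sib}),
$$\E\sum_{t\in B_1,\ c_t(x)=1}\epsilon_tb_t\ \ge\ (\kappa/2-o(1))d.$$
The sum is at most $d$, so it is at least $\kappa d/5$ with probability at least $0.3\kappa-o(1)$. Hence, with probability at least $\kappa/6$, all of the following hold:
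\begin{itemize}
\item the sum is at least $\kappa d/5$;
\item at most $\kappa d/20$ of the $b_t$ vanish, and no $c_t(x)$ is $*$;
\item $x$ is strong, occurs only once in $S$, and satisfies (\ref{anchor}).
\end{itemize}
Call this event $\mathcal G$.

\step{Step 4: Large configurations in regions.}
Choose $\epsilon\in\{-1,1\}$ and $\alpha,\alpha'\in\{0,1\}$ uniformly. Call $t$ \emph{right} if $t\in B_1$ and $b_t=2\alpha-1$, or if $t\notin B_1$ and $b_t=2\alpha'-1$. Otherwise call $t$ \emph{wrong}.

Put $K_\sigma=\{t:\sigma_t=1,\ \epsilon_t=\epsilon\}$. On $\mathcal G$ the row $x$ lies in some $Y_\sigma$. Moreover, for at least one of the eight choices of $(\epsilon,\alpha,\alpha')$, right indices outnumber wrong ones in $K_\sigma$ by at least $\kappa d/20=2\rho d$.

For each $\sigma$, form $U_\sigma$ by keeping each member of $K_\sigma$ independently with probability $\rho$. Take the subtree that uses both children at the branchings in $U_\sigma$, and follows an independent fair coin at each other branching. Also draw a column $h^*$ from the law of $h$ given $(D_{i_*},E_0)$, independently of the tree.

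At each leaf of this subtree, keep the strong rows $x\in S\cap Y_\sigma$ with $h^*(x)=\alpha$ for which every $t\in U_\sigma$ is right. Let $n_\sigma$ be the total number of rows kept. If $K_\sigma$ has $k_+$ right and $k_-$ wrong indices, then averaging over $U_\sigma$ gives
$$\E\bigl[2^{|U_\sigma|}\mathbf 1\{\hbox{all of $U_\sigma$ is right}\}\bigr]=(1+\rho)^{k_+}(1-\rho)^{k_-}\ge e^{\rho(k_+-k_-)-\rho^2d}.$$
It follows that
$$\E\sum_\sigma n_\sigma\ge\frac\kappa6\cdot\frac18\cdot\frac{v(\eta_3)}2\cdot w\,e^{\rho^2d}.$$

Apply (\ref{strong}) at each leaf and join the shattered sets. If $\alpha\ne\alpha'$, we obtain a chain in $(V_{i_*},Y_\sigma)$. If $\alpha=\alpha'$, we obtain a star centred at $h^*$ whose rays are compatible with $E_0$. Thus
$$n_\sigma\le2g\bigl(\ch(V_{i_*},Y_\sigma)+\st(h^*,Y_\sigma)\bigr).$$
The joint law of $D_{i_*}$, $E_0$, $h^*$ and the regions is as in Step 1. So Lemma~\ref{regions} and (\ref{stars}) give $e^{\rho^2d}\le g^{O(1)}$, with an exponent independent of $C_1$. This is false when $C_1$ is large. \qed

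\section{Proof of Theorem \ref{main}}\label{reduce}

\begin{prop}\label{window} For $g^{300}\le\lambda\le\ell^2$ we have
$$f(2^\lambda)\le f(2^{\sqrt\lambda})+O(\ell(\log g)^2).$$\end{prop}

\proof Let $|X|\le2^\lambda$ and $L=\lceil C_2\log g\rceil$, with $C_2$ a large constant. We allow $L$ rounds of size $\lceil2\ell/\theta\rceil$, followed by $100$ rounds of size $\ell^4$, and we take $z=2^{\sqrt\lambda}/R$. By (\ref{ss}) and Proposition~\ref{small}, $\sum f(Rz_i)=O(\ell(\log g)^2)$. It therefore suffices to assume the hypothesis of Lemma~\ref{pool} and reach a contradiction.

We first put an own row in a set of rows on which $h$ has entropy about $\lambda^3$ or less. Such a set can carry only small stars and chains. We then construct a large one inside it.

\step{Step 1: Clusters of small entropy.}
Suppose that $\lambda\le\ell^{1/4}$, and take the levels of Section~\ref{levels}. A \emph{colouring} is a map $\chi=(c_1,\ldots,c_L):X\to\{0,1,*\}^L$ given by fresh siblings at all the levels. Take an own row $x$ and independent colourings $\chi_1,\ldots,\chi_s$. The \emph{cluster} of depth $s$ with \emph{seed} $x$ is $\zeta=(\chi_t,\chi_t(x))_{t\le s}$. Its row set is
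$$B(\zeta)=\{y:\chi_t(y)=\chi_t(x)\hbox{ for all }t\le s\}.$$

We construct a probe $U$ that extends $D_{L+1}$ by hints only and has cost at most $\tau/4$. We also construct a depth $s\le3g^4$, and lists $\mathcal L(U,\zeta)$ of at most $2^{\lambda^3}$ functions on $B(\zeta)$. For a fresh cluster they will satisfy
\begin{equation}\label{list}
\Pr\bigl(h|_{B(\zeta)}\notin\mathcal L(U,\zeta)\bigr)=o(1).
\end{equation}

Begin with $U=D_{L+1}$, $s=0$ and the list of all columns. Suppose the lists have size at most $2^d$, where $\lambda^3\le d\le C_0g\ell$. We show how to halve $d$. This will add at most $g^3+1$ to the depth, $O(\ell g^{-13})$ to the cost, and $O(g^{-3})$ to the probability in (\ref{list}). At most $2g$ such steps are needed.

Deepen the cluster with further colourings. Its \emph{value} is the restriction of $h$ to the current row set, except that the value is $\bot$ if $h$ failed the original list. Given $U$, the seed and all the colourings, the entropy of the value decreases with the depth and is at most $d+1$. So within $g^3+1$ steps we reach a depth at which one more colouring lowers this entropy by at most $2dg^{-3}$. Fix this depth.

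Put $q=g^{-17}$ and $j=\lfloor\ell g^4/d\rfloor$, so that $1\le j\le w$. Take $j$ fresh clusters of this depth, with seeds $x_1,\ldots,x_j$. Take one further colouring $\chi$. Let $\mathcal C$ contain each member of $\{0,1\}^L$ independently with probability $q$. \emph{Select} the clusters whose seeds lie in $Y=\chi^{-1}(\mathcal C)$.

Condition on $U$, the seeds, the colourings and $\mathcal C$. We can describe the selected values in three parts.
\begin{itemize}
\item State which of them are $\bot$. This has entropy at most $qj$.
\item Give $h|_Y$. By Lemma~\ref{regions} this has entropy at most $qC_0g\ell$. It determines the values of the selected clusters after deepening by $\chi$.
\item Complete each selected value. Since $\mathcal C$ is independent of everything else, this has entropy at most $qj\cdot2dg^{-3}$.
\end{itemize}
The total is $O(qjdg^{-3})$.

Let $U'$ consist of $U$, $\mathcal C$, and, for $t<j$, the $t$th seed and cluster, $\chi(x_t)$, and the $t$th value if selected. The added cost is at most $j\lambda+qj(d+1)=O(\ell g^{-13})$.

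Let $\Phi$ be the entropy of the $j$th value at given values of $U'$, $x_j$ and the $j$th cluster. Conditioning also on $\chi$ would not change $\Phi$. By exchangeability, the last term of the chain rule is at most the average term. Hence
\begin{equation}\label{last}
\E\bigl[\Phi\,\mathbf 1\{x_j\in Y\}\bigr]=O(qdg^{-3}).
\end{equation}

Given $U'$ and $x_j$, the coordinates of $\chi(x_j)$ are independent. By (\ref{sib}), their law has expected total variation distance $O(L\sqrt\theta)$ from the product measure $\pi$ on $\{0,1\}^L$ with means $p_i(x_j)$. If $C_2$ is large, Lemma~\ref{balanced} shows that all atoms of $\pi$ are at most $q\delta$, except with probability $12\delta$. Chebyshev's inequality then gives $\pi(\mathcal C)\ge3q/4$, except with probability $O(\delta)$. So $\Pr(x_j\in Y\mid U',x_j)\ge q/2$ except with probability $O(\delta)$.

Since $\Phi\le d+1$, (\ref{last}) now gives $\E\Phi=O(dg^{-3})$. Forgetting $x_j$ adds at most $\lambda\le dg^{-3}$ to this conditional entropy. Let the new list consist of the values other than $\bot$ having probability at least $2^{-d/2}$, given $U'$ and the cluster. By Markov's inequality, the failure probability rises by $O(g^{-3})$. This completes the halving step.

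If $\lambda>\ell^{1/4}$, we simply take $U$ empty, $s=0$, and the list of all columns.

\step{Step 2: A cluster carries only small configurations.}
Take $M=\lceil\ell/\lambda^4\rceil$ fresh clusters $\zeta_1,\ldots,\zeta_M$, and write $B_j=B(\zeta_j)$. For a column $u$, let $\phi_j(u)$ be $u|_{B_j}$ if this lies in $\mathcal L(U,\zeta_j)$, and $\bot$ otherwise. We label columns as in Seidenberg's proof \cite{Se} of the monotone subsequence theorem.

Let $t_i(u)$ be the greatest length of a chain ending in $u$ with the following two properties. Its rows lie in those $B_j$ with $j\le i$ and $\phi_j(u)\ne\bot$. Its columns all have the same $\phi_j$ as $u$, for every $j>i$. Then $0=t_0(u)\le\cdots\le t_M(u)<\ell$.

Let $s_i(u)$ be the largest size of a star centred at $u$, with rows in $B_i$, whose rays have the same $\phi_j$ as $u$ for every $j\ne i$. Put $s_i(u)=0$ if $\phi_i(u)=\bot$. These stars unite, so $\sum_is_i(u)<2\ell$.

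We may therefore fix $i$ for which $k=t_i(h)-t_{i-1}(h)+s_i(h)$ has mean at most $3\lambda^4$. Let $U^*$ consist of $U$ and the pairs $(\zeta_j,\phi_j(h))$ for $j\ne i$. This probe has cost at most $\tau/2$; note that $M=1$ when $\lambda>\ell^{1/4}$. Put
$$\Theta=\bigl(\zeta_i,\ t_{i-1}(h),\ t_i(h),\ s_i(h),\ \mathbf 1\{\phi_i(h)=\bot\}\bigr).$$
Let $G$ be the set of columns with the same $\phi_j$ as $h$ for all $j\ne i$. Let $G'\subseteq G$ consist of those that also give the same $\Theta$. With probability at least $3/4-o(1)$,
\begin{equation}\label{ok}
\phi_i(h)\ne\bot\quad\hbox{and}\quad k\le12\lambda^4.
\end{equation}

Suppose that (\ref{ok}) holds. A star on $B_i$ with centre in $G'$ and rays in $G$ has size at most $k$. We also have $\ch(G',B_i)\le k$. Indeed, any such chain can be appended to a chain witnessing $t_{i-1}$ for its first column, and the result is admissible for $t_i$ of its last column.

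\step{Step 3: A tree inside the cluster.}
Let $x$ be the seed of $\zeta_i$. An \emph{element} is now a pair $e=(\omega,x)$, and the root state is $(U^*,\Theta)$. Put $n=\lfloor\lambda^{1/8}\rfloor$. We give each state $n$ children by a random version of the Erd\H os--Szekeres proof of Ramsey's theorem \cite{ES}.

Let $P$ be the law of the element given the state. Draw $e_0$ from $P$; we write $h_t$ and $x_t$ for the column and row of $e_t$. For $t=1,\ldots,n$, do the following.
\begin{itemize}
\item Let $P_t$ be $P$ conditioned on $h_r(x)=a_r$ and $h(x_r)=b_r$ for all $1\le r<t$.
\item Draw $e_t$ from $P_t$, and set $a_t=h_t(x_0)$ and $b_t=h_0(x_t)$.
\item Let $Z_t$ consist of $\ell^2$ independent rows from the law of $x$ under $P_t$.
\end{itemize}
The $t$th child has element $e_t$. Its state adds the hint
$$\bigl(t,\ (e_r)_{1\le r\le n,\,r\ne t},\ (a_r,b_r)_{1\le r\le n},\ Z_1,\ldots,Z_t\bigr)$$
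and the answer $h_t|_{Z_1\cup\cdots\cup Z_t}$.

Given the first $t-1$ triples $(e_r,a_r,b_r)$, both $e_0$ and $e_t$ have law $P_t$. So $e_t$ has marginal law $P$, and its mutual information with these triples is at most $2(t-1)$. The hint therefore costs at most $2n+\sum_t2(t-1)\le2n^2$.

For $r<t$ we have $h_r(x_t)=a_r$ and $h_t(x_r)=b_r$. Moreover $e_r$, $e_t$ and $Z_r$ are independent given the first $r-1$ triples, and then both elements have law $P_r$.

Repeat this for $100$ generations. At each of the $n^{100}$ leaves, draw an element given the state. The \emph{class} of a leaf is the set of columns in $G$ consistent with all the answers on its path.

Call a leaf, with row $x$, \emph{clean} if the following holds in each generation. If its path takes child $t$, then every column in the class of a leaf below a different child $r$ has the value $a_r$ at $x$ when $r<t$, and the value $b_t$ when $r>t$. All such columns agree with $h_r$ on $Z_{\min(r,t)}$. So by Lemma~\ref{cut}, a uniform leaf fails to be clean with probability at most $100n\cdot2\ell/\ell^2=o(1)$.

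\step{Step 4: Most leaves keep both values.}
Call a leaf \emph{alive} if its class is not constant on its row. We show that a uniform leaf is alive with probability $1-o(1)$.

Let $\Pi$ consist of $\Theta$ and everything added along a uniform path. Given $U^*$, it is a probe of $(\omega,x)$ of cost $O(g^5+n^2)\le\lambda^{1/3}$. Take $m_0=\lfloor\tau/(2\lambda^{1/3})\rfloor$ copies $\Pi_1,\Pi_2,\ldots$ of $\Pi$, conditionally independent given $(\omega,U^*)$. Run in parallel after $U^*$, they form a probe allowed in Lemma~\ref{pool}.

By part (a) of that lemma, there is $j<m_0$ such that $C=(J,U^*,\Pi_1,\ldots,\Pi_j)$ satisfies $I(h;\Pi\mid C)\le\delta W/m_0$. By (\ref{costineq}),
\begin{equation}\label{littleinfo}
I(\omega,x;\Pi\mid C)\le\lambda^{1/3}+\delta W/m_0\le\lambda^{0.4}.
\end{equation}

Put $\lambda'=\lfloor\sqrt\lambda/2\rfloor$. Make $2^{\lambda'}$ independent draws from the law of $\Pi$ given $C$. Let $Z$ be the set of all rows queried in them, so that $|Z|\le z$.

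Say that a set of rows \emph{kills} $x$ if all the columns of $G$ that agree with $h$ on it also agree with $h$ at $x$. Given $(\omega,C,Z)$, the row $x$ is uniform in $Q$. So by Lemma~\ref{pool}(b), $Z$ kills $x$ with probability at most $5\delta$.

Let $\gamma=\gamma(\omega,x,C)$ be the probability that the rows of a single independent draw kill $x$. If $\gamma>2^{-\lambda'}$, then $Z$ kills $x$ with probability at least $1/2$. Hence $\Pr(\gamma>2^{-\lambda'})\le10\delta$.

Consider the event that $\gamma\le2^{-\lambda'}$ and the rows of $\Pi$ kill $x$. It would have probability at most $2^{-\lambda'}$ if $\Pi$ were independent of $(\omega,x)$ given $C$. By (\ref{littleinfo}) and (\ref{kl}), its true probability is at most $(\lambda^{0.4}+1)/\lambda'=o(1)$. So a uniform leaf is alive with probability $1-o(1)$.

\step{Step 5: The contradiction.}
Fix an outcome in which (\ref{ok}) holds and at least $n^{100}/2$ leaves are clean and alive. Mark these leaves. Their rows lie in $B_i$ and their columns lie in $G'$.

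Replace each node by a path of $n-1$ binary nodes, the $r$th of which separates child $r$ from the later children. Give this binary node the type $00$, $11$ or \emph{mixed}, according to $(a_r,b_r)$.

For each type, take a largest set of marked leaves whose paths separate only at nodes of that type. The product of the three sizes is at least the number of marked leaves. This is the standard induction, also used in \cite{HS}: at each node one of the three sizes adds, and the other two take a maximum. So one of the sets has size $t\ge(n^{100}/2)^{1/3}>30\lambda^4$.

Suppose its type is $\alpha\alpha$. Every column in the class of one of these leaves equals $\alpha$ on the rows of the others. Since the leaves are alive, we obtain a star of size $t-1$ on $B_i$, with centre in $G'$ and rays in $G$.

Suppose its type is mixed. The leaves can be ordered so that each leaf's column is 1 on the earlier rows and 0 on the later rows. Taking columns and rows alternately gives a chain of length $\lfloor(t-1)/2\rfloor$ in $(G',B_i)$.

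Both cases contradict Step 2. \qed

\noindent{\bf Proof of Theorem \ref{main}:} Let $A\in\Av(m,\cF_\ell)$. Fewer than $\ncols A$ rows suffice to distinguish the columns of $A$, and $\ncols A\le2^{\ell^2}$ by (\ref{hs}). So $N\le f(2^{\ell^2})$.

Starting from $\lambda=\ell^2$, apply Proposition~\ref{window} until $\lambda<g^{300}$. This takes $O(\log g)$ applications. Proposition~\ref{small} then gives $N=O(\ell(\log g)^3)$. Bounded values of $\ell$ are covered by Theorem~\ref{HS}, on increasing $c$. \qed

\section{Applications}\label{apps}

Reading columns as sets gives the form of the problem studied in \cite{BB}. Their chains may start with the empty set, which changes $\ell$ by at most one.

\begin{cor} There is a constant $c$ such that, for $k\ge4$, every family of more than $2^{ck(\log\log k)^3}$ sets has a $k$-star, a $k$-costar or a $k$-chain as a trace.\end{cor}

Reading columns as neighbourhoods and inverting the bound gives a quantitative form of a theorem of Ding, Oporowski, Oxley and Vertigan \cite{DOOV}.

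\begin{cor} Let a bipartite graph have $n$ vertices on one side with distinct neighbourhoods, where $n$ is large. Then it has an induced matching, co-matching or half-graph with
$$\Omega\Bigl(\frac{\log n}{(\log\log\log n)^3}\Bigr)$$
vertices on each side.\end{cor}

The other side may have only $\lceil\log n\rceil$ vertices, so the numerator cannot be improved. Removing the denominator is equivalent to proving $\forb(m,\cF_\ell)\le2^{O(\ell)}$, which we leave open. For more than two colours, our argument lacks an analogue of Lemma~\ref{regions}.

\end{document}
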